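\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fbar}{\overline{\mathbb F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\BU}{{\rm BU}}
\newcommand{\BCT}{{\rm BCT}}
\newcommand{\DDT}{{\rm DDT}}
\newcommand{\Rad}{{\rm Rad}}

\begin{document}

\title{$4$-uniform BCT permutations: open butterflies, new closed butterflies and dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Li, Hu, Xiong and Zeng proved that certain closed butterflies are permutations with boomerang uniformity $4$. These were later found to be equivalent to Gold functions, and open butterflies had only been examined by computer. We prove that an open butterfly built on any quadratic APN permutation never has boomerang uniformity $4$, and that for the parameters of Li et al.\ its boomerang uniformity is exactly $12$. We determine which closed butterflies built on triprojective APN permutations are permutations with $4$-uniform BCT. They occur in every dimension $n\equiv 6\pmod{12}$, and for $n\ge 18$ they are CCZ-inequivalent to the inverse, Gold and Bracken--Tan--Tan functions. Finally, we prove that no quadratic permutation of $\F_2^8$ has $4$-uniform BCT.}
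\end{quote}

\section{Introduction}

The resistance of a block cipher to differential and boomerang attacks depends on two tables attached to its S-boxes. Let $V$ be a vector space of dimension $n$ over $\F_2$ and let $F:V\to V$. The first table is
$$\DDT_F(a,b)=\#\{x\in V: F(x)+F(x+a)=b\}.$$
Its largest entry with $a\ne0$ is the differential uniformity $\delta(F)$, and $F$ is called APN if $\delta(F)=2$. For a permutation $F$, the second is the Boomerang Connectivity Table of Cid et al.\ \cite{CHP}. We use it in the form given in \cite{LQSL}:
\begin{equation}\label{bct}
\BCT_F(a,b)=\#\{(x,y)\in V^2: F(x)+F(y)=F(x+a)+F(y+a)=b\}.
\end{equation}
Its largest entry with $a,b\neq0$ is the boomerang uniformity \cite{BC}, which we write as $\BU(F)$. One has $\BU(F)\ge\delta(F)$, and $\BU(F)=2$ exactly when $F$ is APN \cite{CHP}. No APN permutation is known in even dimension $n\ge 8$, so the value to aim for there is $\BU(F)=4$. Such an $F$ is said to have $4$-uniform BCT.

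The infinite families recorded in the literature on the BCT all have $n\equiv2\pmod 4$. Up to CCZ-equivalence, that is, affine equivalence of graphs, there are three of them on $\F_{2^n}$:
\begin{enumerate}
\item[1)] the inverse function $x^{2^n-2}$ (\cite{BC});
\item[2)] the Gold functions $x^{2^i+1}$ with $\gcd(i,n)=2$ (\cite{BC});
\item[3)] the Bracken--Tan--Tan functions $\gamma x^{2^s+1}+\gamma^{2^t}x^{2^{2t}+2^{t+s}}$, where $n=3t$, $t\equiv2\pmod 4$, $\gcd(n,s)=2$, $3\mid t+s$ and $\gamma$ is primitive (\cite{BTT,MTX}).
\end{enumerate}
The binomial of \cite{LQSL} is the square of a Gold function plus a linear term. The quadrinomials of \cite{TLZ,LXZ,KM} are equivalent to Gold functions by the classifications in \cite{Gol,DZ}.

This paper is about the butterfly structure of \cite{PUB,CDP}. Let $e$ be odd, let $K=\F_{2^e}$, and let $U$ be a $K$-vector space with $2^m\ge8$ elements. Let $Q$ be a quadratic APN permutation of $U$ with $Q(0)=0$. For $\alpha,\beta\in K$ put
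\begin{equation}\label{R}
R(x,y)=Q(x+\alpha y)+Q(\beta y).
\end{equation}
The \emph{closed butterfly} $V_R$ and the \emph{open butterfly} $H_R$ are the maps of $U^2$ defined by
$$V_R(x,y)=(R(x,y),R(y,x)),\qquad H_R(R(x,y),y)=(R(y,x),x).$$
They are CCZ-equivalent, and $H_R$ is always a permutation. We say that $Q$ is of \emph{Gold type} if $U=K$ and $Q(x)=x^{\sigma+1}$, where $\sigma$ generates ${\rm Gal}(K/\F_2)$. This case gives the butterflies of \cite{CDP,LTYW}.

For $Q$ of Gold type, Li, Hu, Xiong and Zeng \cite{LHXZ} proved that $V_R$ is a permutation with $4$-uniform BCT when $\alpha,\beta\notin\F_2$ and $\alpha^2+\alpha\beta+\beta^2=1$. Li, Li, Helleseth and Qu \cite{LLHQ} obtained such butterflies independently. It is now known that these parameters are essentially the only ones, and that $V_R$ is then linearly equivalent to a Gold function \cite{KM,Gol,DZ}. On open butterflies, both \cite{LHXZ} and \cite{LLHQ} report experiments suggesting that the value $4$ does not occur. We know of no proof.

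We also use a second kind of $Q$. Let $E$ be a finite field of characteristic $2$, and let $\sigma$ be an automorphism of $E$ of odd order $e$ with fixed field $E_0$. If $T$ is a $\sigma$-semilinear bijection of $E^3$, then $T^e$ is $E$-linear and its characteristic polynomial has coefficients in $E_0$. We call $T$ \emph{admissible} if this polynomial is irreducible over $E_0$, and we then put
$$F_T(x)=x\times Tx,$$
where $\times$ is the cross product on $E^3$. These are the triprojective permutations of G\"olo\u{g}lu and K\"olsch \cite{GK}, written in the form found by Ma, Liu and Huang \cite{MLH}. We say that $Q$ is of \emph{triprojective type} if $U=K^3$ and $Q=F_T$ with $E=K$ and $E_0=\F_2$.

Our main result is the following.

\begin{thm}\label{thm1}
Let $Q$ be any quadratic APN permutation as above, let $\alpha,\beta\in K$, and let $R$ be given by \eqref{R}.
\begin{enumerate}
\item[(1)] The open butterfly never has boomerang uniformity $4$. Either it is APN, or $\BU(H_R)\ge6$.
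\item[(2)] If $V_R$ is a permutation with $4$-uniform BCT, then
\begin{equation}\label{ab}
\alpha\beta\ne0\quad\mbox{and}\quad \alpha^2+\alpha\beta+\beta^2=1.
\end{equation}
The converse holds if $Q$ is of Gold or triprojective type.
\item[(3)] If $Q$ is of Gold type and \eqref{ab} holds, then $\BU(H_R)=12$ for $\alpha\ne1$, and $\BU(H_R)=2^{2m}$ for $\alpha=1$.
\item[(4)] If $Q$ is of triprojective type, $e\ge3$ and \eqref{ab} holds, then $V_R$ is CCZ-inequivalent to all the functions in {\rm 1)--3)}.
\end{enumerate}
\end{thm}

Part (4) comes from a result on a larger family. Here $\varphi$ is Euler's function.

\begin{thm}\label{thm2}
Let $e\ge3$ be odd, $E=\F_{4^e}$ and $E_0=\F_4$. As $\sigma$ and the admissible map $T$ vary, the functions $F_T$ give at least $5\varphi(e)/2$ CCZ-classes of permutations with $4$-uniform BCT in dimension $6e$. At least $3\varphi(e)/2$ of these classes contain no function from {\rm 1)--3)}. If $3\mid e$, none of them contains such a function.
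\end{thm}

All of these examples have dimension $n\equiv2\pmod4$. For $n=4$ no permutation has $4$-uniform BCT \cite{BC}. We settle the next case, which is the usual size of an S-box, for all quadratic functions.

\begin{thm}\label{thm3}
Every quadratic permutation $F$ of $\F_2^8$ has $\BU(F)>4$.
\end{thm}

\begin{remark}
For $Q$ of Gold type, part (2) of Theorem \ref{thm1} is the known result recalled above. Bijectivity and the differential uniformity of $F_T$ are due to \cite{GK}, and the value $\BU(F_T)=4$ then follows from a criterion of \cite{MTX}. The new content of Theorem \ref{thm2} is the inequivalence. For $E_0=\F_2$ the functions $F_T$ are APN and were classified in \cite{MLH}, by invariants of the same kind as ours. That work uses Yoshiara's theorem on quadratic APN functions \cite{Yos}, which does not apply here. Lemma \ref{lem-ccz} below takes its place.
\end{remark}

\begin{remark}
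One would like to prove that a quadratic permutation with $4$-uniform BCT exists in even dimension $n$ only if $n\equiv2\pmod 4$. We do not achieve this. For $n\ge12$ we obtain it only under the extra hypothesis of Remark \ref{rem-des}. We also do not determine the exact value of $\BU(H_R)$ for general $\alpha,\beta$.
\end{remark}

The proofs use three ideas. Under \eqref{ab}, the closed butterfly is the extension of $Q$ to scalars from $\F_4$. The BCT of the open butterfly is a sum of contributions supported on affine subspaces, and we can decide when two of these subspaces meet. In dimension $8$, a $4$-uniform BCT forces a Pfaffian to vanish identically, and this leads to a contradiction of parity.

Section \ref{sec2} contains the facts on quadratic permutations that we need. Sections \ref{sec3} and \ref{sec4} treat closed and open butterflies. Section \ref{sec5} proves Theorem \ref{thm2} and completes Theorem \ref{thm1}, and Section \ref{sec6} proves Theorem \ref{thm3}. Two lemmas on equivalence are proved in the appendices.

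\section{Some facts on quadratic permutations}\label{sec2}

Let $F$ be a quadratic permutation of $V$ with $F(0)=0$, and let $$B(x,y)=F(x+y)+F(x)+F(y)$$ be its polar map. For $a\ne0$, let $Z_a$ and $I_a$ be the kernel and the image of $B(a,\cdot)$. Let $C_a\subset V^*$ be the annihilator of $I_a$, so that $\dim C_a=\dim Z_a$. For $u\in V^*$, let $\Rad(u)$ be the radical of the alternating form $B_u=u\circ B$.

The entry $\DDT_F(a,b)$ equals $|Z_a|$ if $b\in F(a)+I_a$, and is $0$ otherwise. Since $F$ is injective, $F(a)\notin I_a$. For $u\ne0$ the function $u\circ F$ is balanced, hence not bent, so $\Rad(u)\ne0$. Putting $y=x+z$ in \eqref{bct} gives
\begin{equation}\label{bctq}
\BCT_F(a,b)=\sum_{z\in Z_a\setminus\{0\}}\DDT_F(z,b)\qquad(a,b\ne0).
\end{equation}

The next two lemmas are essentially contained in \cite{MTX}.

\begin{lem}\label{lem-spread}
Suppose that $n$ is even and $\BU(F)\le4$. Then $Z_a$, $C_a$ and $\Rad(u)$ have dimension $2$ for all $a\ne0$ and $u\ne0$. If $0\ne a\in\Rad(u)$, then $Z_a=\Rad(u)$, and $C_z=C_a$ for all nonzero $z\in Z_a$.
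\end{lem}

\begin{proof}
Since $n$ is even, $\dim\Rad(u)\ge2$. Since $\delta(F)\le4$, $\dim Z_a\le2$. Counting the pairs $(u,a)$ of nonzero vectors with $a\in\Rad(u)$ gives
$$\sum_{u\ne0}(|\Rad(u)|-1)=\sum_{a\ne0}(|Z_a|-1),$$
so all these dimensions equal $2$.

Let $Z_a=\{0,a,b,a+b\}$. Any two of $I_a,I_b,I_{a+b}$ have the same sum $I$. By \eqref{bctq}, the three cosets $F(z)+I_z$ with $0\ne z\in Z_a$ are pairwise disjoint. This says that none of $F(a)$, $F(b)$ and $F(a+b)=F(a)+F(b)$ lies in $I$. Thus $I$ has codimension at least $2$, and $I_a=I_b=I_{a+b}$. Hence $Z_a\subset\Rad(u)$ for $u\in C_a$, and the lemma follows.
\end{proof}

When $V$ is an $\F_4$-space, we call $F$ \emph{$\F_4$-quadratic} if $B$ is $\F_4$-bilinear and $F(cx)=c^2F(x)$ for $c\in\F_4$.

\begin{lem}\label{lem-f4}
An $\F_4$-quadratic permutation with $\delta(F)=4$ has $\BU(F)=4$.
\end{lem}

\begin{proof}
Here $Z_a=\F_4a$, and $I_{ca}=I_a$ is an $\F_4$-subspace that misses $F(a)$. So the cosets $c^2F(a)+I_a$ with $c\in\F_4^*$ are pairwise disjoint. Now apply \eqref{bctq}.
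\end{proof}

\begin{lem}\label{lem-apn}
Suppose that $F$ is APN. For $t\ne0$, let $\pi(t)$ be the nonzero element of $C_t$. Then $\pi(t)(F(t))=1$ and $\Rad(\pi(t))=\{0,t\}$.
\end{lem}

\begin{proof}
The first claim holds because $F(t)\notin I_t$. Every $u\ne0$ has a nonzero radical, so $\pi$ maps $V\setminus\{0\}$ onto $V^*\setminus\{0\}$. It is therefore injective, which is the second claim.
\end{proof}

For admissible $T$ the next lemma is due to \cite{GK}. We include a short proof.

\begin{lem}\label{lem-cross}
If $T$ is admissible, then $F_T$ is a permutation of $E^3$ and $Z_a=E_0a$ for all $a\ne0$. Every monic irreducible cubic over $E_0$ is the characteristic polynomial of $T^e$ for some $\sigma$-semilinear $T$.
\end{lem}

\begin{proof}
The map $T$ has no invariant line or plane, since that would give a factor over $E_0$ of the characteristic polynomial of $T^e$. So $F_T(x)\ne0$ for $x\ne0$, and $\Pi\cap T^{-1}\Pi$ is a line for every plane $\Pi$.

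If $F_T(x)=F_T(y)\ne0$, then $x,Tx,y,Ty$ lie in one plane. Hence $y=cx$ with $c^{\sigma+1}=1$, and $c=1$ because $\sigma$ has odd order.

Now suppose that $a\times Tx=x\times Ta$ with $a,x\ne0$. If both sides were zero, then $T^2a\in Ea$ and the span of $a,Ta$ would be invariant. So $a,Ta,x,Tx$ lie in one plane and $x=ca$. The equation then reads $c^\sigma=c$.

Finally, let $\zeta$ be a root of the given cubic. The algebra $E\otimes_{E_0}E_0(\zeta)$ has dimension $3$ over $E$. It is a field or a product of three fields permuted cyclically by $\sigma\otimes1$, so its norm onto $E_0(\zeta)$ is surjective. Choose $c$ of norm $\zeta$ and put $T=c\cdot(\sigma\otimes1)$. Then $T^e$ is multiplication by $\zeta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the closed butterfly}\label{sec3}

In this section and the next, $B$ and $\pi$ refer to $Q$. For $P=(x,y)$ we write $f(P)=R(x,y)$ and $g(P)=R(y,x)$, with polar maps $B_f$ and $B_g$. If $\beta\ne0$, then $x+\alpha y$ and $\beta y$ are independent coordinates on $U^2$. By Lemma \ref{lem-apn}, the radical of $\pi(t)\circ B_f$ is then
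\begin{equation}\label{rad}
\{(x,y): x+\alpha y\in\{0,t\},\ \beta y\in\{0,t\}\}.
\end{equation}
The same holds for $g$ with $x$ and $y$ interchanged.

\subsection{Necessity of \eqref{ab}}

Suppose that $V_R$ is a permutation with $\BU(V_R)=4$. If $\beta=0$, the radical of $\pi(t)\circ B_f$ has dimension $m+1$. If $\alpha=0$, then $B_f$ and $B_g$ vanish on every pair $((t,0),(0,t'))$. Both contradict Lemma \ref{lem-spread}, so $\alpha\beta\ne0$.

Fix $t\ne0$. The space \eqref{rad} is spanned by $u=(t,0)$ and $v=(\alpha t/\beta,t/\beta)$. By Lemma \ref{lem-spread},
$$0=B_g(u,v)=B\Big(\alpha t,\frac{1+\alpha^2}{\beta}t\Big)+B(\beta t,\alpha t)=B\Big(\alpha t,\frac{1+\alpha^2+\beta^2}{\beta}t\Big).$$
As $Q$ is APN, $1+\alpha^2+\beta^2$ is $0$ or $\alpha\beta$. In the first case $\beta=\alpha+1$, and $V_R(x,x)=0$ for all $x$, which is impossible. Hence \eqref{ab} holds.

\subsection{Sufficiency of \eqref{ab}}

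Let $Q$ be of Gold or triprojective type. Let $\omega^2+\omega+1=0$ and $K'=K(\omega)=\F_{4^e}$. Extend $\sigma$ to $K'$ by $\omega^\sigma=\omega$, so that its fixed field is $\F_4$. Write $\overline z$ for conjugation over $K$, applied coordinatewise, and put $\Tr(z)=z+\overline z$.

The formula defining $Q$ also defines a map $\widetilde Q$ on $U\oplus\omega U$. This is $z^{\sigma+1}$ on $K'$, or $z\times Tz$ on $K'^3$. In the second case the extension of $T$ is admissible, because an irreducible cubic over $\F_2$ stays irreducible over $\F_4$. In both cases $\widetilde Q$ is an $\F_4$-quadratic permutation with $\delta(\widetilde Q)=4$, so $\BU(\widetilde Q)=4$ by Lemma \ref{lem-f4}. Also $\widetilde Q$ commutes with conjugation, and $\widetilde Q(cz)=c^{\sigma+1}\widetilde Q(z)$ for $c\in K'$.

From $\widetilde Q(X+\omega Y)=Q(X)+\omega B(X,Y)+\omega^2Q(Y)$ we get
\begin{equation}\label{key}
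\Tr\big(\omega^2\widetilde Q(X+\omega Y)\big)=Q(X)+Q(Y)\qquad(X,Y\in U).
\end{equation}
Assume \eqref{ab}, and put
$$\theta=\alpha+\omega\beta,\qquad z=x+\theta y,\qquad \nu=\omega^2\,\overline\theta^{\,\sigma+1}.$$
Then $\theta\overline\theta=1$, so $y+\overline\theta x=\overline\theta z$. By \eqref{key}, $f=\Tr(\omega^2\widetilde Q(z))$ and $g=\Tr(\omega\widetilde Q(y+\overline\theta x))$. That is,
\begin{equation}\label{fg}
f=\Tr\big(\omega^2\widetilde Q(z)\big),\qquad g=\Tr\big(\nu\omega^2\widetilde Q(z)\big).
\end{equation}
The map $(x,y)\mapsto z$ is bijective because $\beta\ne0$. The element $\nu$ has norm $1$, so $\nu\in K$ would give $\nu=1$. Since $c\mapsto c^{\sigma+1}$ permutes $K'$, this would give $\theta=\omega$, that is, $\alpha=0$. Hence $\nu\notin K$, and \eqref{fg} shows that $V_R$ is linearly equivalent to $\widetilde Q$. This proves part (2).

\section{Proof of Theorem \ref{thm1}: the open butterfly}\label{sec4}

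\subsection{A formula for the BCT}

Call a pair $(u,v)$ of nonzero vectors of $U^2$ a \emph{null pair} if $B_f(u,v)=B_g(u,v)=0$. We allow $u=v$. If $u=(u_1,u_2)$ and $v=(v_1,v_2)$, the \emph{base} of the pair is $(v_1,u_2)$. Define
$$\psi_{u,v}(P)=\big(f(P+u)+f(P),\ g(P+v)+g(P)\big).$$
This map is affine, and we denote its image by $S_{u,v}$. It is invariant under translation by $u$ and by $v$. So its nonempty fibres have at least $2$ points, and at least $4$ if $u\ne v$.

\begin{lem}\label{lem-open}
For nonzero $a=(a_1,a_2)$ and $b=(b_1,b_2)$,
$$\BCT_{H_R}(a,b)=\sum\#\psi_{u,v}^{-1}(a_1,b_1),$$
where the sum is over the null pairs with base $(b_2,a_2)$. Moreover, if $(a_1,b_1)\in S_{u,v}$ for a null pair with base $(b_2,a_2)$, then $a$ and $b$ are automatically nonzero.
\end{lem}

\begin{proof}
The maps $P\mapsto(f(P),y)$ and $P\mapsto(g(P),x)$ are bijections, which give the input and the output of $H_R$. Let $(X,Y)$ be counted in \eqref{bct}, and let $P,\ P+u,\ P+v,\ P'$ be the points with inputs $X,\ X+a,\ Y,\ Y+a$. Comparing second coordinates of inputs and of outputs gives $u_2=a_2$, $v_1=b_2$ and $P'=P+u+v$. The conditions on the first coordinates then say that $\psi_{u,v}(P)=(a_1,b_1)$ and $B_f(u,v)=B_g(u,v)=0$. These steps are reversible. By bijectivity, $a\neq0$ if and only if $u\ne0$, and $b\ne0$ if and only if $v\ne0$.
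\end{proof}

\begin{lem}\label{lem-meet}
Let $\alpha\ne1$. Let $(u,v)$ and $(u',v')$ be null pairs with the same base, and suppose that $t_1=u_1+u_1'$ and $t_2=v_2+v_2'$ are nonzero. Let $(\lambda,\mu)$ be a linear form on $U^2$ that is constant on $S_{u,v}$ and constant on $S_{u',v'}$. Then $\lambda\in\{0,\pi(t_1)\}$ and $\mu\in\{0,\pi(t_2)\}$. The two constants differ if and only if exactly one of $\lambda,\mu$ is zero.
\end{lem}

\begin{proof}
We have $u'=u+(t_1,0)$ and $v'=v+(0,t_2)$. Let $s$ be the value of $x+\alpha y$ at $P+u$, and let $r$ be the value of $y+\alpha x$ at $P+v$. Applying $(\lambda,\mu)$ to $\psi_{u,v}(P)+\psi_{u',v'}(P)$ shows that the sum of the two constants is
$$\lambda\big(Q(s+t_1)+Q(s)\big)+\mu\big(Q(r+t_2)+Q(r)\big).$$
Since $\alpha\ne1$, the vectors $s$ and $r$ vary independently over $U$. So each summand is constant, and Lemma \ref{lem-apn} gives the result.
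\end{proof}

\subsection{The value $4$ does not occur}

We first remove the degenerate parameters. Let $\alpha\in\F_2$ and $a=b=(c,0)$ with $c\ne0$. For each $P$ there are unique nonzero $t,t'$ with
$$f(P+(t,0))+f(P)=g(P+(0,t'))+g(P)=c,$$
and $t=t'$ if $\alpha=1$. The pair $((t,0),(0,t'))$ is null, so
\begin{equation}\label{worst}
\BU(H_R)=2^{2m}\qquad\mbox{if }\alpha\in\F_2.
\end{equation}
If $\alpha\notin\F_2$ and $\beta=0$, then $V_R$ is linearly equivalent to $(Q(x),Q(y))$, so $\BU(H_R)\ge\delta(V_R)\ge2^{m+1}$.

Now let $\alpha\notin\F_2$ and $\beta\ne0$. Suppose that $H_R$ is not APN and that $\BU(H_R)<6$. Then $V_R$ is not APN, so $B_f$ and $B_g$ vanish on some two-dimensional $\F_2$-subspace $\{0,p_1,p_2,p_3\}$. Write $p_i=(x_i,y_i)$.

Let $\{i,j,l\}=\{1,2,3\}$, and suppose that $x_l$, $y_l$ and $w=(x_j,y_i)$ are nonzero. The null pairs $(p_i,p_j)$ and $(w,w)$ both have base $w$, with $t_1=x_l$ and $t_2=y_l$. A common point of $S_{p_i,p_j}$ and $S_{w,w}$ would give a BCT entry of at least $4+2$. So these two affine subspaces are disjoint, and some linear form takes different constant values on them. By Lemma \ref{lem-meet}, this form is $(\pi(x_l),0)$ or $(0,\pi(y_l))$. It is constant on $S_{p_i,p_j}$, so by \eqref{rad} one of the following holds:
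\begin{align*}
(A_{ij})&\qquad x_i+\alpha y_i\in\{0,x_l\}\quad\mbox{and}\quad\beta y_i\in\{0,x_l\};\\
(B_{ij})&\qquad y_j+\alpha x_j\in\{0,y_l\}\quad\mbox{and}\quad\beta x_j\in\{0,y_l\}.
\end{align*}

\noindent{\bf Case 1}: all $x_i$ and $y_i$ are nonzero.

Then $\mathcal X=\{x_1,x_2,x_3\}$ and $\mathcal Y=\{y_1,y_2,y_3\}$ have three elements each. Condition $(A_{ij})$ says that $\beta y_i=x_l$ and $\alpha y_i\in\{x_i,x_j\}$. So for each $i$ it holds for at most one $j$. Likewise, for each $j$, condition $(B_{ij})$ holds for at most one $i$. All six ordered pairs must be covered, so for every $i$ some $(A_{ij})$ holds. Hence $\alpha\mathcal Y=\mathcal X=\beta\mathcal Y$ and $\alpha\ne\beta$. Thus $\alpha/\beta$ permutes $\mathcal Y$ without fixed points, and so it has order $3$ in $K^*$. This is impossible because $e$ is odd.

\medskip
\noindent{\bf Case 2}: some coordinate is zero.

By symmetry we may assume $y_1=0$. Then $x_1\ne0$, and $y_2=y_3=y$, say. From $0=B_f(p_1,p_2)=B(x_1,x_2+\alpha y)$ we get $x_2+\alpha y\in\{0,x_1\}$. After exchanging $p_2$ and $p_3$ if necessary, $x_2=\alpha y$. Therefore $y\ne0$ and $x_2\ne0$. If $x_3=0$, then $x_1=\alpha y$ and $0=B_g(p_3,p_1)=B(y,\alpha^2y)$, which contradicts $\alpha\notin\F_2$. So $x_3\ne0$ too.

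We may therefore take $i=1$ and $j\in\{2,3\}$. Condition $(A_{1j})$ fails because $x_1\notin\{0,x_l\}$. Condition $(B_{1j})$ forces $\alpha x_j=y$. This cannot hold for both values of $j$, as $x_2\ne x_3$.

\medskip
Both cases are contradictory, which proves part (1).

\subsection{The exact value under \eqref{ab}}

Let $Q$ be of Gold type and assume \eqref{ab}. In view of \eqref{worst} we may assume $\alpha\notin\F_2$. Identify $U^2$ with $K'$ through $z=x+\theta y$, so that
$$\beta x=\Tr(\overline\theta z),\qquad\beta y=\Tr(z).$$
By \eqref{fg}, the null pairs are the pairs $(u,\omega^ju)$ with $u\in K'^*$ and $j\in\mathbb Z/3$. Put
$$d_j=\Tr(\overline\theta\omega^j),\qquad q_j=d_j^{\sigma+1},\qquad\kappa_j=\Tr(\nu\omega^j).$$
Then $(d_0,d_1,d_2)=(\beta,\alpha,\alpha+\beta)$. These are distinct and nonzero, since $\alpha=\beta$ would give $\alpha=1$. The $q_j$ are thus distinct and nonzero, and their sum $B(\alpha,\beta)$ is nonzero. So they are linearly independent over $\F_2$.

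We have $\kappa_j=\Tr(\omega^2(\omega^{2j}\overline\theta)^{\sigma+1})$, so \eqref{key} gives
\begin{equation}\label{kappa}
\kappa_0=q_0+q_2,\qquad\kappa_1=q_1+q_2,\qquad\kappa_2=q_0+q_1.
\end{equation}
In particular $\kappa_j\ne0$, that is, $\nu\omega^j\notin K$.

\medskip
\noindent{\bf Upper bound.} For fixed $j$, the base of $(u,\omega^ju)$ is a $K$-linear function of $u$. It is injective, because $\Tr(u)=0$ gives $u\in K$, and then $\Tr(\overline\theta\omega^ju)=d_ju$. So at most three null pairs share a base. The linear part of $\psi_{u,\omega^ju}$ sends $cu$, for $c\in K'$, to
\begin{equation}\label{lin}
\big(\Tr(\omega^2u^{\sigma+1}(c+c^\sigma)),\ \Tr(\nu\omega^j\cdot\omega^2u^{\sigma+1}(c+c^\sigma))\big).
\end{equation}
As $\nu\omega^j\notin K$, this vanishes exactly when $c\in\F_4$. So every nonempty fibre has $4$ points, and Lemma \ref{lem-open} gives $\BU(H_R)\le12$.

\medskip
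\noindent{\bf Lower bound.} The three null pairs $(1/d_j,\omega^j/d_j)$ all have base $(1/\beta,0)$. Let $S_0,S_1,S_2$ be their images. It suffices to show that these have a common point. Lemma \ref{lem-meet} applies to any two of the pairs. Indeed, the elements $1/d_j$ are distinct, and so are the $y$-coordinates $0$, $1/(\beta d_1)$, $1/(\beta d_2)$ of the elements $\omega^j/d_j$.

Identify linear forms on $K$ with elements of $K$ by the absolute trace. The elements $c+c^\sigma$ form the kernel of the trace from $K'$ to $\F_4$, whose orthogonal complement is $\F_4$. So by \eqref{lin}, a form $(\lambda,\mu)$ is constant on $S_j$ if and only if $\lambda+\mu\nu\omega^j\in q_j\F_4$. Since $\nu\omega^j=\kappa_{j+2}+\omega\kappa_j$, the space of these forms has the $\F_2$-basis
$$(q_j,0),\qquad h_j(\kappa_{j+2},1),\qquad\mbox{where }h_j=q_j/\kappa_j.$$

Let $\xi_j=\varepsilon_j(q_j,0)+\eta_jh_j(\kappa_{j+2},1)$ with $\varepsilon_j,\eta_j\in\F_2$, and suppose that $\xi_0+\xi_1+\xi_2=0$. By linear algebra, the $S_j$ have a common point if $\sum_j\xi_j(S_j)=0$ for every such relation.

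The second coordinate gives $\sum\eta_jh_j=0$. Each $h_j$ is nonzero. By \eqref{kappa},
$$h_0+h_1+h_2=\frac{q_2(\kappa_0^2+\kappa_0\kappa_1+\kappa_1^2)}{\kappa_0\kappa_1\kappa_2},$$
which is nonzero because $\omega\notin K$. If all $\eta_j$ vanish, the relation is trivial. Otherwise exactly two of them equal $1$, say $\eta_i$ and $\eta_{i+1}$, and $h_i=h_{i+1}=h$. The first coordinate then gives
$$\sum_j\varepsilon_jq_j=h(\kappa_{i+2}+\kappa_i)=h\kappa_{i+1}=q_{i+1}.$$
Hence $\varepsilon_i=\varepsilon_{i+2}=0$. So $\xi_{i+2}=0$ and $\xi_i=\xi_{i+1}=h(\kappa_{i+2},1)$. Both coordinates of this form are nonzero, so it takes the same value on $S_i$ and $S_{i+1}$ by Lemma \ref{lem-meet}.

Thus the $S_j$ have a common point, and $\BU(H_R)=12$. This proves part (3).

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In this section $e\ge3$ is odd, $E=\F_{4^e}$ and $E_0=\F_4$. By Lemmas \ref{lem-f4} and \ref{lem-cross}, each $F_T$ is an $\F_4$-quadratic permutation with $\BU(F_T)=4$. Let $\zeta\in\F_{64}\setminus\F_4$ be a root of the characteristic polynomial of $T^e$.

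\begin{lem}\label{lem-ccz}
Let $F$ and $F'$ be CCZ-equivalent $\F_4$-quadratic permutations in dimension $n\ge6$, with differential uniformity $4$ and polar maps $B$ and $B'$. Then $B'(Ax,Ay)=A'B(x,y)$ for some bijections $A$ and $A'$ that are both $\F_4$-linear or both $\F_4$-antilinear.
\end{lem}

\begin{proof}
See Appendix A.
\end{proof}

\begin{lem}\label{lem-inv}
No $F_T$ is CCZ-equivalent to a Gold function. If $F_T$ and $F_{T'}$ are CCZ-equivalent, then there are $\epsilon=\pm1$ and $j\ge0$ such that $\sigma'^{\,\epsilon}=\sigma$ and $\zeta'^{\,\epsilon}\in\zeta^{2^j}\F_4^*$.
\end{lem}

\begin{proof}
See Appendix B.
\end{proof}

The group $\F_{64}^*/\F_4^*$ is cyclic of order $21$. Its nontrivial elements form five orbits under squaring. Two orbits consist of elements of order $21$, two of elements of order $7$, and one of elements of order $3$. By Lemma \ref{lem-cross}, every orbit occurs with each of the $\varphi(e)$ choices of $\sigma$. So Lemma \ref{lem-inv} gives at least $5\varphi(e)/2$ classes, and the order of $\zeta\F_4^*$ is an invariant of the class.

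None of these classes contains a Gold function. None contains the inverse function, whose DDT has entries equal to $2$.

It remains to locate the functions in 3). There $t=2e$. From $\gcd(n,s)=2$ and $3\mid t+s$ we get $3\nmid e$ and $\gcd(t+s,n)=6$. On the three-dimensional $E$-space $\F_{2^n}$, put
$$x*y=xy^{2^{2t}}+x^{2^{2t}}y,\qquad Tx=\gamma^{2^t}x^{2^{t+s}}.$$
The product $*$ is $E$-bilinear and alternating, and it is nonzero on independent pairs. So it is the cross product followed by an $E$-linear bijection. The function in 3) is $x*Tx$.

The automorphism $x\mapsto x^{2^{t+s}}$ has order $e$ and fixed field $\F_{64}$. So $T^e$ is multiplication by the norm of $\gamma^{2^t}$ to $\F_{64}$, which is a primitive element. Hence $T$ is admissible and $\zeta\F_4^*$ has order $21$. The classes with order $3$ or $7$ therefore contain no function from 3), and there are at least $3\varphi(e)/2$ of them. This proves Theorem \ref{thm2}.

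If $Q$ is of triprojective type and \eqref{ab} holds, then by Section \ref{sec3} the butterfly $V_R$ is linearly equivalent to a function $F_T$ on $E^3$ with $\zeta\in\F_8\setminus\F_2$. So $\zeta\F_4^*$ has order $7$. This gives part (4) and completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Suppose that $F$ is a quadratic permutation of $V=\F_2^8$ with $F(0)=0$ and $\BU(F)\le4$. We use the notation of Section \ref{sec2}, with $W=V^*$. Let $\fbar$ be an algebraic closure of $\F_2$. Multilinear maps are extended to $\fbar$ without change of notation, and ``rational'' means defined over $\F_2$. By Lemma \ref{lem-spread}, $B_u$ has rank $6$ for every rational $u\ne0$.

\subsection{The Pfaffian vanishes identically}

\begin{lem}\label{lem-pf}
The form $B_u$ is degenerate for every $u\in W\otimes\fbar$.
\end{lem}

\begin{proof}
The Pfaffian of $B_u$ is a quartic form in $u$. Fix a rational $u\ne0$, and take a basis of $V$ that starts with a basis $a,b$ of $\Rad(u)$. The first two rows of $B_u$ are zero. By Lemma \ref{lem-spread}, $B_w(a,b)=0$ for all $w$. So every nonzero term of the Pfaffian of $B_{u+w}$ contains two entries of $B_w$. Thus the quartic vanishes to order at least $2$ at every rational point of the projective space of $W$.

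On a rational line the quartic has six zeros counted with multiplicity, so it vanishes identically there. Its restriction to a rational plane is then divisible by $7$ distinct linear forms, so it is zero. Its restriction to a rational projective $3$-space is divisible by $15$ distinct linear forms, so it is zero too. Each monomial of a quartic involves at most four variables, so the quartic is zero.
\end{proof}

\subsection{A normal form}

Fix $a\ne0$. Let $\ell=Z_a=\langle a,b\rangle$ and $\Lambda=C_a$, and choose rational complements
$$V=\ell\oplus X,\qquad W=\Lambda\oplus W_0.$$
For $u\in\Lambda$ and $w\in W_0$, let $E_u$ and $G_w$ be the restrictions of $B_u$ and $B_w$ to $X$, and put
$$N(w)=\{x\in X: B_w(a,x)=B_w(b,x)=0\}.$$
By Lemma \ref{lem-spread}, $E_u$ is nondegenerate for rational $u\ne0$. Also, for each nonzero $z\in\ell$, the map $w\mapsto B_w(z,\cdot)$ is a bijection from $W_0$ to $X^*$.

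The plane $\ell$ is totally isotropic for $B_{u+w}$, and its orthogonal complement is $\ell\oplus N(w)$. Therefore, over $\F_2$ or over $\fbar$,
\begin{equation}\label{rank}
{\rm rank}\,B_{u+w}=4+{\rm rank}\,(E_u+G_w)|_{N(w)}\qquad\mbox{whenever }\dim N(w)=4.
\end{equation}

Let $u_1,u_2$ be a basis of $\Lambda$, and define $M$ by $E_{u_2}(x,y)=E_{u_1}(Mx,y)$. The Pfaffian of $E_u$ is a binary cubic with no rational zero, so it is irreducible. The characteristic polynomial of $M$ is thus the square of an irreducible cubic. Each eigenspace of $M$ is the radical of an alternating form, so it has even dimension. Hence $M$ is diagonalizable over $\fbar$, and $X$ is a two-dimensional space over $\F_2[M]\cong\F_8$.

Let $\tr$ be the absolute trace of $\F_8$. The map $M$ is self-adjoint for $E_{u_1}$, and $E_{u_1}(M^ix,x)=0$ for $i=0,1,2$. So $E_{u_1}=\tr[\cdot,\cdot]$ for a nonzero alternating $\F_8$-bilinear form $[\cdot,\cdot]$. Every $\F_2$-plane in $\F_8$ is a multiple of $\ker\tr$. After rescaling $[\cdot,\cdot]$, we may therefore identify $\Lambda$ with $\ker\tr$ in such a way that
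$$E_u(x,y)=\tr(u[x,y]).$$
Over $\fbar$ we have $X\otimes\fbar=\bigoplus_{i\in\mathbb Z/3}X_i$, where $c\in\F_8$ acts on the plane $X_i$ as $c^{2^i}$. Accordingly,
$$E_u(x,y)=\sum_i\lambda_i(u)[x_i,y_i]_i,$$
where $[\cdot,\cdot]_i$ is a nonzero alternating form on $X_i$, and the $\lambda_i$ are pairwise independent linear forms on $\Lambda\otimes\fbar$.

\begin{lem}\label{lem-normal}
One can identify $W_0$ with $X$ in such a way that
\begin{enumerate}
\item[(1)] $N(w)=\{x\in X:[w,x]\in\F_2\}$ for every rational $w\ne0$;
\item[(2)] $G_x(x,y)=0$ for all $x\in X_i$ and $y\in X_j$ with $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
First identify $W_0$ with $X$ by $B_w(a,x)=\tr[w,x]$. Then $B_w(b,x)=\tr[Dw,x]$ for an $\F_2$-linear map $D$ such that $D$ and $D+1$ are invertible.

Let $w\in X\otimes\fbar$, with $w$ and $Dw$ independent. By Lemma \ref{lem-pf} and \eqref{rank}, the form $E_u+tG_w$ is degenerate on $N(w)=N(tw)$ for every $t\in\fbar^*$. Hence $E_u$ is degenerate on $N(w)$. If no $\lambda_i(u)$ is zero, then $N(w)$ is the $E_u$-orthogonal complement of the plane spanned by $\sum_i w_i/\lambda_i(u)$ and $\sum_i(Dw)_i/\lambda_i(u)$. That plane is therefore degenerate, which means
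$$\sum_i\frac{[w_i,(Dw)_i]_i}{\lambda_i(u)}=0.$$
This also holds trivially when $w$ and $Dw$ are dependent. The functions $1/\lambda_i$ are linearly independent, so $[w_i,(Dw)_i]_i=0$ for all $w$ and $i$. It follows that $D$ preserves each $X_i$ and is a scalar on it. Being rational, $D$ is multiplication by some $c\in\F_8\setminus\F_2$.

Let $\eta$ be the nonzero element of $\F_8$ with $\tr(\eta)=\tr(c\eta)=0$. Then $N(w)=\{x:[w,x]\in\F_2\eta\}$. Rescaling the identification by $\eta$ gives (1).

For (2), take $w=x+y$ with $x\in X_i$ and $y\in X_j$ both nonzero. Since $c^{2^i}\ne c^{2^j}$, we have $N(w)=\langle x,y\rangle\oplus X_l$, where $l$ is the third index. On this space $E_u$ has $x$ and $y$ in its radical, and it equals $\lambda_l(u)[\cdot,\cdot]_l$ on $X_l$. So, in a suitable basis, the Pfaffian of $(E_u+G_w)|_{N(w)}$ is $\lambda_l(u)G_w(x,y)$ plus a term independent of $u$. It vanishes for all $u$, by Lemma \ref{lem-pf} and \eqref{rank}. Hence $G_x(x,y)+G_y(x,y)=0$. Replacing $x$ by $tx$ with $t\in\fbar$ and comparing powers of $t$ gives (2).
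\end{proof}

\subsection{The parity argument}

Fix a basis $s_1,s_2$ of $\ker\tr$. Let $w\ne0$ be rational, and choose $v\in X$ with $[w,v]=1$. By Lemma \ref{lem-normal}, the vectors $w,s_1w,s_2w,v$ form a basis of $N(w)$.

For $u\in\Lambda$, the form $E_u$ vanishes on $\F_8w$, and
$$E_u(w,v)=0,\qquad E_u(s_iw,v)=\tr(us_i).$$
The trace form is nondegenerate on $\ker\tr$. So the two values $y_i=(E_u+G_w)(s_iw,v)$ can be chosen freely in $\F_2$ by varying $u$. By \eqref{rank}, the form $(E_u+G_w)|_{N(w)}$ has rank exactly $2$. Its Pfaffian
$$G_w(w,s_1w)\,y_2+G_w(w,s_2w)\,y_1+G_w(s_1w,s_2w)\,G_w(w,v)$$
therefore vanishes for all $y_1,y_2$. Hence $G_w(w,s_1w)=G_w(w,s_2w)=0$, and at most one of $G_w(s_1w,s_2w)$ and $G_w(w,v)$ is nonzero. The form is still nonzero when $y_1=y_2=0$, so exactly one of them is nonzero:
\begin{equation}\label{one}
G_w(s_1w,s_2w)+G_w(w,v)=1.
\end{equation}

We sum \eqref{one} over the $63$ nonzero vectors $w\in X$. The right side sums to $1$. The first term on the left is a cubic form in six variables over $\F_2$, so it sums to $0$.

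For the second term, fix one pair $(w,v)$ for each $\F_8$-line of $X$, and use $t^{-1}v$ for the vector $tw$. Then
$$\sum_{t\in\F_8^*}G_{tw}(tw,t^{-1}v)=\sum_{i,j,l}G_{w_i}(w_j,v_l)\sum_{t\in\F_8^*}t^{2^i+2^j-2^l}=\sum_iG_{w_i}(w_i,v_{i+1}),$$
because $2^i+2^j\equiv2^l\pmod7$ only when $i=j$ and $l=i+1$. The last sum is zero by Lemma \ref{lem-normal}(2). We obtain $0=1$, and Theorem \ref{thm3} is proved.

\begin{remark}\label{rem-des}
In any even dimension $n$, suppose that $F$ is a quadratic permutation with $\BU(F)=4$, and that $V$ has an $\F_4$-structure with $Z_a=\F_4a$ for all $a\neq0$. Then $B_u(x,\omega x)=0$ for all $x$, so $B_u$ is the trace of an alternating $\F_4$-bilinear form. By Lemma \ref{lem-spread}, the radical of that form has dimension $1$ over $\F_4$. Hence $n\equiv2\pmod4$. So a quadratic example with $4\mid n$ would have $n\ge12$, and its spaces $Z_a$ would form a non-Desarguesian line spread.
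\end{remark}

\section*{Appendix A: Proof of Lemma \ref{lem-ccz}}

\begin{proof}
Let $\Phi$ be the linear part of an affine bijection that takes the graph of $F$ to that of $F'$. Let $\rho$ be the first coordinate of $\Phi$. Write $\rho=\rho_1+\rho_2$ with $\rho_1$ linear and $\rho_2$ antilinear over $\F_4$. Put $\chi(c)=\rho(0,c)$ and $\chi_i(c)=\rho_i(0,c)$.

Let $a\ne0$ and $z=(a,c)$, where $c=F(x+a)+F(x)$. The points $p$ of the graph of $F$ for which $p+z$ is also on the graph are the four points above $x+\F_4a$. They form an affine plane whose direction is spanned by $z$ and
$$z'=(\omega a,F(x+\omega a)+F(x))=\omega z+(0,F(a)).$$
The map $\Phi$ takes this direction to the corresponding one for $F'$. So $\rho(z')$ is $\omega\rho(z)$ or $\omega^2\rho(z)$. Since $\rho(z')=\omega\rho_1(z)+\omega^2\rho_2(z)+\chi(F(a))$, this says that
$$\chi(F(a))\in\{\rho_1(z),\rho_2(z)\}.$$
Here $c$ ranges over the $\F_4$-affine space $F(a)+I_a$, which is not a union of two proper $\F_4$-affine subspaces. So for each $a\ne0$ there is an index $i(a)$ with
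$$\rho_{i(a)}(a,c)=\chi(F(a))\quad\mbox{for all }c\in F(a)+I_a.$$
In particular $\chi_{i(a)}(I_a)=0$.

By Lemmas \ref{lem-spread} and \ref{lem-f4}, distinct lines $\F_4a$ have distinct hyperplanes $I_a$. So if $\chi_i\ne0$, then $i(a)=i$ for the vectors $a$ of at most one line. As there are more than two lines, $\chi_j=0$ for some $j$.

Suppose that $\chi\ne0$. Then $\chi(F(a))=\rho_j(a,0)$ with at most three exceptions $a$. A nonzero Boolean function of degree at most $2$ has weight at least $2^{n-2}>3$, so there are no exceptions. Thus $\chi\circ F$ is additive. By Lemma \ref{lem-spread}, $F$ has no nonzero additive component, so this is a contradiction. Hence $\chi=0$.

Now $\rho_{i(a)}(a,0)=0$ for every $a\ne0$. A vector space is not a union of two proper subspaces, so $A=\rho(\cdot,0)$ is linear or antilinear. Since $\chi=0$, we can write $\Phi(a,c)=(Aa,A'c+A''a)$ with $A$ and $A'$ bijective. Polarizing the relation between the graphs gives $B'(Ax,Ay)=A'B(x,y)$. The values of $B$ span $V$, so $A'$ is of the same kind as $A$.
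\end{proof}

\section*{Appendix B: Proof of Lemma \ref{lem-inv}}

\begin{proof}
We extend scalars from $\F_4$ to $\fbar$. The primitive idempotents of $E\otimes\fbar\cong\fbar^{\,e}$ give a decomposition $E^3\otimes\fbar=\bigoplus_{i\in\mathbb Z/e}X_i$, with $\dim X_i=3$ and $TX_i=X_{i+1}$. The polar map of $F_T$ has components
$$B(x,y)_i=x_i\times Ty_{i-1}+y_i\times Tx_{i-1}.$$
Let $r(x)$ be the rank of $B(x,\cdot)$. It is unchanged when the components of $x$ are multiplied by nonzero scalars. By semicontinuity, it does not increase when components are replaced by zero. We have $r(x)=4$ for $0\ne x\in X_i$, so $r(x)\ge4$ for all $x\ne0$.

For a Gold function with differential uniformity $4$, the same extension gives $B(x,y)_i=x_iy_{i-1}+y_ix_{i-1}$ with scalar components. A basis vector then has $r=2$. By Lemma \ref{lem-ccz}, this proves the first assertion.

Next we show that the $X_i$ are the only three-dimensional subspaces on which $r\le4$.

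Let $e\ge5$. Suppose that $x$ has exactly two nonzero components $x_i$ and $x_j$, where we may assume $1\le j-i\le(e-1)/2$. Restrict $B(x,\cdot)$ to $X_{i-1}\oplus X_{j+1}\oplus X_{j-1}$ and project to $X_i\oplus X_{j+1}\oplus X_j$. This map is block triangular with three diagonal blocks of rank $2$, so $r(x)\ge6$. Hence $\{r\le4\}=\bigcup X_i$.

Let $e=3$, and suppose that $r(x)\le4$ and $x_i,x_{i+1}\ne0$. After the third component is replaced by zero, $B(x,\cdot)$ is the direct sum of the two maps
$$(y_i,y_{i+1})\mapsto x_{i+1}\times Ty_i+y_{i+1}\times Tx_i,\qquad y_{i+2}\mapsto(x_i\times Ty_{i+2},\ y_{i+2}\times Tx_{i+1}).$$
Both must have rank $2$. So $x_{i+1}$ is proportional to $Tx_i$, and $x_i$ is an eigenvector of $T^3$. The eigenvalues of $T^3$ on $X_i$ are distinct, so there are only finitely many such eigenlines.

If all three components of $x$ were nonzero, we could rescale them to get $x=(x_0,Tx_0,T^2x_0)$ with $T^3x_0=\lambda x_0$. Then $B(x,y)=0$ would imply $T^3y_0\equiv\lambda y_0$ modulo $x_0$. Since $\lambda$ is a simple eigenvalue, this forces $y_i\in\fbar x_i$ for all $i$, so that $r(x)=6$. Thus $\{r\le4\}$ is the union of the $X_i$ and finitely many planes, and the claim follows in this case too.

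Now let $F_T$ and $F_{T'}$ be CCZ-equivalent, and take $A$ from Lemma \ref{lem-ccz}. Conjugating $T$ by coordinatewise squaring gives a linearly equivalent function with the same $\sigma$ and with $\zeta^2$ in place of $\zeta$. So we may assume that $A$ is $\F_4$-linear. By the claim, $A$ permutes the $X_i$. It therefore normalizes the algebra $E$ of scalars, and induces an automorphism of $E$.

We have $B(X_i,X_j)\ne0$ exactly when $j=i\pm1$. For $0\ne x\in X_i$, the kernel of $B(x,\cdot)$ on $X_{i\pm1}$ is the line spanned by $T^{\pm1}x$. The same holds for $T'$. Hence there is a sign $\epsilon$ such that $ATx$ and $T'^{\,\epsilon}Ax$ are proportional for all $i$ and all $x\in X_i$. So $T^{-1}A^{-1}T'^{\,\epsilon}A$ is a scalar on each $X_i$. It is defined over $\F_4$, so it is multiplication by some $c\in E^*$, and
$$T'^{\,\epsilon}=A\,(Tc)\,A^{-1}.$$
Since ${\rm Aut}(E)$ is abelian, this gives $\sigma'^{\,\epsilon}=\sigma$. Taking $e$-th powers gives $T'^{\,\epsilon e}=c_0AT^eA^{-1}$, where $c_0\in\F_4^*$ is the norm of $c$. Comparing minimal polynomials over $\F_4$, we find that $\zeta'^{\,\epsilon}$ is a conjugate of $c_0\zeta$. This proves the lemma.
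\end{proof}

\end{document}
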